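\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cH}{\mathcal H}
\newcommand{\sL}{\mathfrak L}
\newcommand{\sM}{\mathfrak M}
\newcommand{\bB}{\mathbf B}
\newcommand{\dC}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Compressions via operator sums]
{Compressions of extensions of non-densely defined symmetric operators via operator sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Arlinski\u{\i}'s theorem on selfadjoint and maximal dissipative extensions with prescribed compressions, for a regular symmetric operator whose domain has an infinite-dimensional orthogonal complement. The prescribed operator is written as a sum of two or three operators, and the sum is realized as a compression to a diagonal. The same argument describes all compressions, closed or not.
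\end{abstract}
\maketitle

\section{Introduction}

\textit{Notations}. Hilbert spaces are complex and separable, and subspaces are closed. We write $\bB(H_1,H_2)$ for the bounded operators from $H_1$ to $H_2$ and $P_\sM$ for the orthogonal projection onto $\sM$. Sums and products of unbounded operators carry their natural domains. In particular,
$\dom(T_1+T_2)=\dom T_1\cap\dom T_2$, and no closure is taken.
An operator $T$ with $\IM(Tf,f)\ge0$ on $\dom T$ is \textit{dissipative}. It is \textit{maximal dissipative} if, in addition, it is densely defined and has no proper dissipative extension in the same space. Operators $A,B$ form a \textit{dual pair} $\langle A,B\rangle$ if $(Af,g)=(f,Bg)$ for all $f\in\dom A$, $g\in\dom B$.

\medskip

Let $S$ be a closed symmetric operator in $\cH$, and put
\[
\cH_0:=\overline{\dom S},\qquad \sL:=\cH\ominus\cH_0,\qquad P:=P_{\cH_0},\qquad S_0:=PS.
\]
Then $S_0$ is symmetric and densely defined in $\cH_0$. When it is also closed, $S$ is called \textit{regular}. For an operator $T$ in $\cH$ we denote its \textit{compression} to $\cH_0$ by
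\[
C(T):=PT\upharpoonright(\dom T\cap\cH_0).
\]

If $\dim\sL<\infty$, compression preserves selfadjointness (Stenger \cite{Stenger}) and maximal dissipativity (Nudelman \cite{Nud}). See \cite{ADW} for linear relations and \cite{Mog} for exit space extensions. \'Curgus and Dijksma \cite{CD} recently showed that, for linear relations and $\cH_0\ne\{0\}$, each of these preservation properties characterizes finite codimension.

For regular $S$ with $\dim\sL=\infty$, Arlinski\u{\i} \cite[Theorems 6.4 and 8.4]{Arl} obtained the following result.
\begin{enumerate}
\item Every closed symmetric extension $A$ of $S_0$ in $\cH_0$ equals $C(\wt S)$ for some selfadjoint extension $\wt S$ of $S$ in $\cH$.
\item Let $\langle A,B\rangle$ be a dual pair of closed extensions of $S_0$ in $\cH_0$, with $A$ and $-B$ dissipative and
\begin{equation}\label{neutral}
\begin{split}
\dom A\cap\dom B&=\{f\in\dom A:\IM(Af,f)=0\}\\
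&=\{g\in\dom B:\IM(Bg,g)=0\}.
\end{split}
\end{equation}
Then $A=C(\wt S)$ and $B=C(\wt S^*)$ for some maximal dissipative extension $\wt S$ of $S$ in $\cH$.
\end{enumerate}
The argument in \cite{Arl}, the only earlier one known to us, describes extensions by admissible contractions between deficiency subspaces. It parametrizes these as $2\times2$ block matrices, computes their Schur complements, and fits the parameters to $A$ and $B$, using contractions whose defect operators have specially placed ranges.

Our goal is to prove (1) and (2) directly from the identities
\[
A=\tfrac12(A+A^*)\quad\text{in case (1)},\qquad
\begin{cases}A=M+Q-Q\\ B=M^*+Q-Q\end{cases}\quad\text{in case (2)}.
\]
Here $M$ is a maximal dissipative operator between $A$ and $B^*$, and $Q$ is any selfadjoint operator with domain $\dom A+\dom B$. The term $Q-Q$ serves only to cut down the domain. Such sums are compressions to a diagonal (Lemma \ref{diag}). A triangular change of variables then produces an extension of $S$ with the same compressions (Lemma \ref{shear}). Statements (1) and (2) are Theorems \ref{sa} and \ref{diss} below. No result of \cite{Arl} is used, nor is the extension theory of non-densely defined operators.

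Several ingredients are classical. The existence of $M$ is Phillips' theorem \cite{Ph61}, whose version for contractions is also used in \cite{Arl}. We include its short proof. The matrix in the proof of (1) is a form of Na\u{\i}mark's passage from $A$ to an extension of $A\oplus(-A)$, see \cite{Naimark} and \cite[Appendix I]{AG}. Compression to a diagonal is a standard device of dilation theory, and the triangular factors are of Frobenius--Schur type. The link between sums of closed operators and operator ranges appears in Kaufman \cite{Kaufman}.

\section{Maximal dissipative operators and operator ranges}

\subsection{Maximal dissipative extensions of dual pairs}
We use two textbook facts, see \cite{Ph59} and \cite[Chapter IV, \S4]{SF}.
\begin{itemize}
\item A densely defined operator $T$ is maximal dissipative exactly when it is closed and both $T$ and $-T^*$ are dissipative. In particular, this class contains the selfadjoint operators and is closed under orthogonal sums.
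\item If $Y$ is an everywhere defined contraction and $\ran(I-Y)$ is dense, then $I-Y$ and $I-Y^*$ are injective, $M=i(I+Y)(I-Y)^{-1}$ is maximal dissipative, and $M^*=-i(I+Y^*)(I-Y^*)^{-1}$.
\end{itemize}

\begin{lemma}[Phillips \cite{Ph61}]\label{phillips}
Let $\langle A,B\rangle$ be a dual pair of closed densely defined operators in $\cH_0$, with $A$ and $-B$ dissipative. Then there is a maximal dissipative $M$ in $\cH_0$ such that $A\subseteq M$ and $B\subseteq M^*$.
\end{lemma}

\begin{proof}
This is the usual completion argument, cf.\ \cite{DKW,Parrott}. The Cayley transforms
\[
U:(A+iI)f\mapsto(A-iI)f,\qquad U_*:(B-iI)g\mapsto(B+iI)g
\]
are contractions with closed domains, and duality gives $(Ux,y)=(x,U_*y)$ on these domains. Put $\sM:=\dom U_*$, $F:=(U_*P_\sM)^*$ and $D:=(I-F^*F)^{1/2}$. Then $\ran F\subseteq\sM$. For $x\in\dom U$ we have $Fx=P_\sM Ux$, so
\[
\|Ux-Fx\|^2=\|Ux\|^2-\|Fx\|^2\le\|Dx\|^2 .
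\]
Hence $Dx\mapsto Ux-Fx$ extends to a contraction $Z:\cH_0\to\cH_0\ominus\sM$. The operator $Y:=F+ZD$ satisfies $\|Yh\|^2\le\|Fh\|^2+\|Dh\|^2=\|h\|^2$ and extends $U$. Since $P_\sM Y=F$, its adjoint extends $U_*$. Finally, $\ran(I-Y)\supseteq\dom A$ is dense, and we take $M:=i(I+Y)(I-Y)^{-1}$.
\end{proof}

\subsection{Operator ranges}\label{ranges}
An \textit{operator range} in $\cH_0$ is the range of some $J\in\bB(H,\cH_0)$, where $H$ is a Hilbert space \cite{FW}. The domain of a closed operator is an operator range: project the graph onto its first coordinate. So is the sum of two operator ranges: use the row $[J_1\ \,J_2]$.

\textit{Every dense operator range is the domain of a selfadjoint operator.} Indeed, by the polar decomposition, $(JJ^*)^{1/2}$ has the same range as $J$. If this range is dense, then $(JJ^*)^{1/2}$ is injective, and its inverse is selfadjoint with domain $\ran J$.

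\section{Two constructions of operators with given compressions}

Define $\Delta:\cH_0\to\cH_0^n$ by $\Delta f:=(f,\dots,f)$. Its adjoint is given by $\Delta^*(f_1,\dots,f_n)=f_1+\dots+f_n$.

\begin{lemma}\label{diag}
Let $\dim\sL=\infty$ and let $R$ be maximal dissipative (selfadjoint) in $\cH_0^n$. Then there is a maximal dissipative (selfadjoint) $T$ in $\cH$ such that
\[
C(T)=\Delta^*R\Delta,\qquad C(T^*)=\Delta^*R^*\Delta .
\]
\end{lemma}

\begin{proof}
The map $f\mapsto n^{-1/2}\Delta f\oplus0$ is an isometry of $\cH_0$ into $\cH_0^n\oplus\ell^2$. The orthogonal complement of its range is separable and infinite-dimensional, as is $\sL$. So the map extends to a unitary $W:\cH\to\cH_0^n\oplus\ell^2$, and $PW^*(x\oplus y)=n^{-1/2}\Delta^*x$. Take $T:=W^*(nR\oplus0)W$.
\end{proof}

\begin{lemma}\label{shear}
Let $S$ be regular, and let $T$ be a maximal dissipative (selfadjoint) operator in $\cH$ with $C(T)\supseteq S_0$. Then $S$ has a maximal dissipative (selfadjoint) extension $\wt S$ in $\cH$ such that
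\[
C(\wt S)=C(T),\qquad C(\wt S^*)=C(T^*).
\]
\end{lemma}

\begin{proof}
By regularity, the graph of $S_0$ is a subspace of $\cH_0^2$. The maps $\{f,S_0f\}\mapsto Sf$ and $\{f,S_0f\}\mapsto Tf$ are defined on all of it. They are closed because $S$ and $T$ are, and hence bounded. Their difference takes values in $\sL$, since $PSf=S_0f=PTf$. Extending this difference boundedly to $\cH_0^2$, we obtain $K,N\in\bB(\cH_0,\sL)$ with
\begin{equation}\label{KN}
Sf=Tf+NS_0f+Kf,\qquad f\in\dom S.
\end{equation}
Regard $K$ and $N$ as operators in $\cH$ that vanish on $\sL$. Then $N^2=0$, so $E:=I+N$ has the bounded inverse $I-N$. Set
\[
\wt S:=ETE^*+K+K^*.
\]
This operator is closed and densely defined, and $\wt S^*=ET^*E^*+K+K^*$. Moreover, $\IM(\wt Sh,h)=\IM(TE^*h,E^*h)$, and likewise for the adjoints. Thus $\wt S$ is maximal dissipative, and it is selfadjoint if $T$ is.

The operators $K^*$ and $N^*$ vanish on $\cH_0$. Therefore $\dom\wt S\cap\cH_0=\dom T\cap\cH_0$, and for $f$ in this set
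\[
\wt Sf=Tf+NPTf+Kf.
\]
Comparison with \eqref{KN} gives $\wt S\supseteq S$. The last two terms lie in $\sL$, so $C(\wt S)=C(T)$. The same computation with $T^*$ gives $C(\wt S^*)=C(T^*)$.
\end{proof}

\section{Compressions of selfadjoint extensions}

\begin{theorem}\label{sa}
Let $S$ be a regular closed symmetric operator with $\dim\sL=\infty$, and let $A\supseteq S_0$ be a closed symmetric operator in $\cH_0$. Then $C(\wt S)=A$ for some selfadjoint extension $\wt S$ of $S$ in $\cH$.
\end{theorem}

\begin{proof}
Since $A$ is closed and densely defined, the operator
\begin{equation}\label{RA}
R_A:=\frac12\begin{bmatrix}0&A\\ A^*&0\end{bmatrix},\qquad \dom R_A=\dom A^*\oplus\dom A,
\end{equation}
is selfadjoint in $\cH_0^2$. Since $A\subseteq A^*$, we have $\Delta^*R_A\Delta=\frac12(A+A^*)=A$. Apply Lemma \ref{diag} and then Lemma \ref{shear}.
\end{proof}

\section{Compressions of maximal dissipative extensions}

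\begin{theorem}\label{diss}
Let $S$ be a regular closed symmetric operator with $\dim\sL=\infty$. Let $\langle A,B\rangle$ be a dual pair of closed extensions of $S_0$ in $\cH_0$ such that $A$ and $-B$ are dissipative and \eqref{neutral} holds. Then $C(\wt S)=A$ and $C(\wt S^*)=B$ for some maximal dissipative extension $\wt S$ of $S$ in $\cH$.
\end{theorem}

\begin{proof}
By Lemma \ref{phillips} and Subsection \ref{ranges}, there are a maximal dissipative $M$ and a selfadjoint $Q$ in $\cH_0$ with
\[
A\subseteq M,\qquad B\subseteq M^*,\qquad \dom Q=\dom A+\dom B.
\]
Both $M$ and $M^*$ extend $S_0$, so both are restrictions of $S_0^*$. Hence every $h\in\dom M\cap\dom M^*$ satisfies $Mh=M^*h$, and the number $(M^*h,h)=(Mh,h)=(h,Mh)$ is real. By \eqref{neutral}, it follows that
\[
\dom M\cap\dom B\subseteq\dom A,\qquad \dom M^*\cap\dom A\subseteq\dom B.
\]
As $\dom A\subseteq\dom M$ and $\dom B\subseteq\dom M^*$, we get
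\begin{align*}
\dom M\cap\dom Q&=\dom A+(\dom M\cap\dom B)=\dom A,\\
\dom M^*\cap\dom Q&=(\dom M^*\cap\dom A)+\dom B=\dom B.
\end{align*}
Consequently, the maximal dissipative operator $R:=M\oplus Q\oplus(-Q)$ in $\cH_0^3$ satisfies
\[
\Delta^*R\Delta=M+Q-Q=A,\qquad \Delta^*R^*\Delta=M^*+Q-Q=B.
\]
Apply Lemma \ref{diag} and then Lemma \ref{shear}.
\end{proof}

\begin{remark}
Neither theorem restricts the deficiency indices of $S_0$. In both there are infinitely many extensions with the required compressions, since $\wt S$ may be replaced by $\wt S+tP_\sL$ for any real $t$.
\end{remark}

\begin{remark}
Step 3 of the proof of \cite[Theorem 8.4]{Arl}, in the arXiv text, treats the operator $X_0=P_{*0}U_0+V_0$ as a contraction, which it need not be. In the notation used there, take
\begin{gather*}
\mathfrak N_i'=\dC,\qquad \mathfrak N_{-i}'=\dC^2,\qquad U_0(1)=(\tfrac12,\tfrac12),\\
\dom U_{*0}=\dC\oplus\{0\},\qquad U_{*0}(1,0)=\tfrac12 .
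\end{gather*}
The hypotheses hold, but $X_0(1)=(\frac12,1)$. Theorem \ref{diss} shows that the statement itself is unaffected.
\end{remark}

The proofs above barely use the closedness of $A$ and $B$, and they yield a description of all compressions.

\begin{corollary}
Let $S$ be a regular closed symmetric operator with $\dim\sL=\infty$, and let $A,B$ be arbitrary extensions of $S_0$ in $\cH_0$.
\begin{enumerate}
\item $A=C(\wt S)$ for some selfadjoint $\wt S\supseteq S$ if and only if $A$ is symmetric and $\dom A$ is an operator range.
\item $A=C(\wt S)$ and $B=C(\wt S^*)$ for some maximal dissipative $\wt S\supseteq S$ if and only if $\langle A,B\rangle$ is a dual pair, $A$ and $-B$ are dissipative, \eqref{neutral} holds, and $\dom A$, $\dom B$ are operator ranges.
\end{enumerate}
\end{corollary}

\begin{proof}
\textit{Sufficiency.} In (1), replace \eqref{RA} by $R_{\overline A}\oplus Q\oplus(-Q)$, where $Q=Q^*$ and $\dom Q=\dom A$. In (2), repeat the proof of Theorem \ref{diss}, obtaining $M$ from Lemma \ref{phillips} applied to the closures of $A$ and $B$. These exist because $A\subseteq B^*$ and $B\subseteq A^*$.

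\textit{Necessity.} Symmetry, duality and dissipativity pass to compressions. The restrictions of $\wt S$ and $\wt S^*$ to $\dom A$ and $\dom B$ are closed operators from $\cH_0$ to $\cH$, so these domains are operator ranges.

It remains to check \eqref{neutral}. By duality, $A$ and $B$ are restrictions of $S_0^*$. So $0\le\IM(Af,f)=\IM(Bf,f)\le0$ for $f\in\dom A\cap\dom B$. Conversely, let $f\in\dom A$ and $\IM(Af,f)=0$. The form
\[
\gamma[u,v]:=\tfrac1{2i}\bigl((\wt Su,v)-(u,\wt Sv)\bigr),\qquad u,v\in\dom\wt S,
\]
is nonnegative and $\gamma[f,f]=0$. By the Cauchy--Schwarz inequality, $\gamma[u,f]=0$ for all $u$. Thus $f\in\dom\wt S^*\cap\cH_0=\dom B$. The same reasoning for $-\wt S^*$ gives the remaining inclusion.
\end{proof}

\end{document}
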